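\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nnthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
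\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\begin{center}
{\sc \large Biased coins along a hidden random walk\\ with arbitrary steps}

\vspace{.2in}
{\sc Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Finitely many sites of $\Z$ carry biased coins, the others carry fair coins, and a hidden random walk tosses the coin at each site it visits. Levin and Peres showed that the tosses determine the biases up to shift and reflection if the walk is symmetric and has finite variance. We remove both assumptions: for an irreducible walk, the conclusion holds if and only if the return probabilities are not square summable. We also find exactly which configurations can be told from their mirror images. Levin and Peres conjectured that for an asymmetric walk with mean zero and finite variance no reflection is needed. We show that this is true for bounded steps and false in general, already for centered Poisson steps.
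\end{abstract}

\section{Introduction}

The \emph{bias} of a coin with faces $\pm1$ is the mean of one toss. Place a coin of bias $\theta(x)\in[-1,1]$ at each $x\in\Z$, and run a random walk $S$ whose step distribution is known. At time $n$ the coin at $S_n$ is tossed, with outcome $X_n$. An observer receives $X=\{X_n\}_{n\ge0}$ and nothing else. How much of $\theta$ can the observer learn?

Harris and Keane \cite{HK97} studied the case of one biased coin and found that the return probabilities $u_n=\P[S_n=S_0]$ play a decisive role. The coin can be detected if $\sum u_n^2=\infty$, while a small bias cannot be detected if $\sum u_n^2<\infty$. Levin, Pemantle and Peres \cite{LPP01} showed that in the second case the answer may depend on the size of the bias. For several coins, Levin and Peres proved the following.

\begin{nnthm}[{\cite[Theorems 1.1 and 2.3]{LP04}}]
If $S$ is irreducible and symmetric with finite variance, then every finitely supported $\theta$ can be recovered from $X$ almost surely, up to shift and reflection.
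\end{nnthm}

Their proof inverts a matrix of transition probabilities and depends on the symmetry of the walk. They left the asymmetric case open, and asked whether $\sum u_n^2=\infty$ could replace their hypotheses. We show that this is the exact condition.

\begin{thm}\label{thm:coins}
Let $S$ be any irreducible random walk on $\Z$. There is a rule that recovers every finitely supported $\theta$ from $X$ almost surely, up to shift and reflection, if and only if $\sum u_n^2=\infty$.
\end{thm}

The new part is the sufficiency of the condition; its necessity is due to Harris and Keane. We also determine, for every such walk and every $\theta$, whether the reflection can be dispensed with. Conjecture 1 of \cite{LP04} asserts that it always can when the walk is asymmetric with mean zero and finite variance. We prove the conjecture for bounded steps. For steps with an exponential moment we prove it whenever the number of biased coins is not two. The exception is real: if a step is a Poisson$(1)$ variable minus one, then a pair of adjacent biased coins can be exchanged undetectably. With slightly heavier tails the conjecture fails for every number of coins greater than one, and we locate the tail at which this begins.

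When the sites carry fixed colors in place of coins, one obtains the scenery problems of Benjamini and Kesten \cite{BK96}. Simple random walk reconstructs almost every two-color scenery \cite{Ma05}, but not every one \cite{Lin99}. Periodic sceneries seen along asymmetric walks are treated in \cite{How96,ML06,FTY14}. There the transition operator has finitely many eigenvalues, and reconstruction is possible when they are distinct. Here the spectrum is a curve, and we need to know which Laurent polynomials are orthogonal to all powers of the characteristic function of the walk. For bounded steps this is an instance of the Laurent polynomial moment problem. We borrow the use of Cauchy-type integrals and L\"uroth's theorem from work on such problems \cite{PRY04,Pa13}, although our characteristic functions are not assumed to be differentiable.

Section \ref{sec:defns} states the results for general observations. Section \ref{sec:ingr} describes the linear relations among transition probabilities and provides a strong law. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:open} lists some remaining questions.

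\section{Definitions and Statement of Results}\label{sec:defns}

Let $\xi$ be an integer-valued random variable with mass function $q$ and characteristic function $\psi(s)=\E e^{is\xi}$. Let $S$ be the walk with $S_0=0$ and steps distributed as $\xi$. Write $P^n(x,y)$ for its transition probabilities and $u_n=P^n(0,0)$. Throughout, $S$ is \emph{irreducible}: every site can be reached from every other. It may be periodic. Fix a probability measure $\alpha$ on $\R$.

\begin{defn}
A \emph{stochastic scenery} $\eta$ assigns a probability measure $\eta(x)$ on $\R$ to each $x\in\Z$. It is \emph{finite} if its \emph{support} $A=\{x:\eta(x)\ne\alpha\}$ is finite. Its \emph{mirror image} is $\check\eta(x)=\eta(-x)$. Given $S$, the \emph{observations} $X_n$, $n\ge0$, are independent, and $X_n$ has law $\eta(S_n)$.
\end{defn}

\begin{defn}
Two sceneries are \emph{distinguishable} if there is a Borel set that contains $X$ with probability one under every shift of the first, and with probability zero under every shift of the second.
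\end{defn}

\begin{defn}\label{def:amb}
A finite scenery $\eta$ with support $A$ is \emph{ambiguous} for $S$ if at least one of the following holds.
\begin{enumerate}[(a)]
\item $P^t(x,y)=P^t(y,x)$ for all $x,y\in A$ and $t\ge1$.
\item $A=\{x,y\}$ has two points, the signed measures $\eta(x)-\alpha$ and $\eta(y)-\alpha$ are proportional, and the sequences $\{u_t-P^t(x,y)\}_{t\ge1}$ and $\{u_t-P^t(y,x)\}_{t\ge1}$ are linearly dependent.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Let $S$ be an irreducible random walk on $\Z$.
\begin{enumeratei}
\item Suppose that $\sum u_n^2=\infty$. There is a Borel map $\Theta$, depending only on $q$ and $\alpha$, such that for every finite scenery $\eta$, almost surely $\Theta(X)$ is a shift of $\eta$ or of $\check\eta$. If $\eta$ is not ambiguous, then almost surely $\Theta(X)$ is a shift of $\eta$. If $\eta$ is ambiguous, then $\eta$ and $\check\eta$ are not distinguishable.
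\item If $\sum u_n^2<\infty$ and $\alpha$ is not a point mass, then no Borel map recovers every finite scenery up to shift and reflection.
\end{enumeratei}
\end{thm}

\begin{rmk*}
By the local limit theorem, part (i) covers all walks with mean zero and finite variance. It also covers the symmetric walks with $q(x)\sim c|x|^{-3}$. Indeed, the hypothesis implies no moment condition at all, since a given partial sum of $\sum u_n^2$ is hardly changed by adding sufficiently rare jumps, however long they are.
\end{rmk*}

The next theorem settles Conjecture 1 of \cite{LP04}.

\begin{thm}\label{thm:shift}
Consider irreducible, asymmetric walks with mean zero and finite variance.
\begin{enumeratei}
\item If the steps are bounded, then $\Theta$ recovers every finite scenery up to shift.
\item $\Theta$ recovers every finite scenery with $|A|\ne2$ up to shift, provided that
\begin{equation}\label{eq:tail}
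\sum_{n\ge1}n^{-2}\log\P[|\xi|\ge n]=-\infty .
\end{equation}
\item Let $\xi+1$ be Poisson with mean one, and let all coins other than those at $-1$ and $0$ be fair. Exchanging these two coins does not change the law of $\{X_n\}_{n\ge1}$.
\item Let $\omega\ge0$ be nondecreasing with $\sum n^{-2}\omega(n)<\infty$. There is an aperiodic walk in this class with $\P[|\xi|\ge n]\le Ce^{-\omega(n)}$ for which no finite scenery supported in $2\Z$ is distinguishable from its mirror image.
\end{enumeratei}
\end{thm}

Thus neither restriction in (ii) can be removed.

\section{A few ingredients}\label{sec:ingr}

In this section we assume that $\sum u_n^2=\infty$. We state two propositions. The first says that certain correlations can be read off from $X$, and its proof closes the section. The second, which is the main analytic step, limits the information lost in passing from a scenery to its correlations.

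Let $\Phi$ be the countable family of functions $\one_{(-\infty,r]}-\alpha((-\infty,r])$, $r\in\Q$. For $\phi$ in the real span of $\Phi$, put $\overline\phi(x)=\int\phi\,d\eta(x)$. These functions vanish off $A$, and together they determine $\eta$. For finitely supported functions $f_i$ and arbitrary \emph{kernels} $k_i:\Z\to\C$, define
\[
[f_0,k_1,f_1,\dots,k_n,f_n]=\sum_{x_0,\dots,x_n}f_0(x_0)\prod_{i=1}^nk_i(x_i-x_{i-1})f_i(x_i).
\]

\begin{defn}
The \emph{correlations} of a finite scenery are the numbers
\begin{multline}\label{eq:corr}
[\overline\phi_0,P^{t_1}(0,\cdot),\overline\phi_1,\dots,P^{t_k}(0,\cdot),\overline\phi_k]\\
=\sum_{x}\E[\phi_0(X_0)\phi_1(X_{t_1})\cdots\phi_k(X_{t_1+\dots+t_k})\mid S_0=x],
\end{multline}
where $k\ge0$, $t_i\ge1$ and $\phi_i\in\Phi$.
\end{defn}

These are the parameters of \cite{LP04}, except that the test functions may differ from one another.

\begin{prop}\label{prop:sl}
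For each choice of $k$, $\{t_i\}$ and $\{\phi_i\}$ there is a Borel function of $X$ which, for every finite scenery, almost surely equals \eqref{eq:corr}.
\end{prop}

\begin{defn}
Let $\cN$ be the space of complex Laurent polynomials $g(z)=\sum_xg_xz^x$ such that
\begin{equation}\label{eq:N}
\sum_xg_xP^t(0,x)=\frac1{2\pi}\int_{-\pi}^{\pi}g(e^{-is})\psi(s)^t\,ds=0\qquad\text{for all }t\ge1 .
\end{equation}
We call $g$ \emph{even} if $g(1/z)=g(z)$, and \emph{odd} if $g(1/z)=-g(z)$.
\end{defn}

The approach to asymmetric walks suggested in \cite[Section 5]{LP04} amounts to proving $\cN=\{0\}$. This fails for every walk with bounded steps. For such a walk $\psi(s)=Q(e^{-is})$ with $Q$ a Laurent polynomial, and
\begin{equation}\label{eq:bounded}
zQ'(z)Q(z)^j\in\cN\qquad\text{for all }j\ge0,
\end{equation}
because the integrand in \eqref{eq:N} is then the derivative of a periodic function. What is true is that all the elements of $\cN$ have a common symmetry.

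\begin{prop}\label{prop:inv}
There is a function $\sigma$, analytic near $z=1$, with $\sigma(1)=1$ and $\sigma'(1)=-1$, such that the differential $g(z)\,dz/z$ is invariant under $\sigma$ for every $g\in\cN$.
\end{prop}

For a symmetric walk, $\sigma(z)=1/z$. If $\psi$ is analytic, one expects $\sigma$ to exchange the two local solutions of $\psi=\text{const}$. In general we find small scales at which the curve $\psi$ is very close to a pair of nearly parallel smooth arcs, and work in the thin region between them.

We start with standard estimates. Constants $c,C>0$ may change from line to line. Let $d$ be the greatest common divisor of the differences of points in the support of $q$. Then $|\psi|$ has period $2\pi/d$, and
\begin{equation}\label{eq:psi}
1-\Re\psi(s)\ge cs^2\quad(|s|\le\pi),\qquad|\psi(s)|\le e^{-cs^2}\quad(|s|\le\pi/d).
\end{equation}
Fourier inversion therefore gives, for $n\ge1$,
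\begin{equation}\label{eq:local}
P^n(0,x)\le Cn^{-1/2},\qquad|P^n(0,x)-P^n(0,y)|\le C|x-y|/n\quad\text{if }x-y\in d\Z .
\end{equation}

\begin{lem}\label{lem:trunc}
There are arbitrarily large $n$ for which
\[
\E[\xi^2\wedge n]\le C\log^2n\qquad\text{and}\qquad\bigl|\E[\xi;\,\xi^2\le n]\bigr|\le n^{-1/5}.
\]
\end{lem}

\begin{proof}
For infinitely many $n=2^j$ we have
\begin{equation}\label{eq:block}
\sum_{2n\le m<4n}u_m^2\ge j^{-2}.
\end{equation}
Fix such an $n$. Let $\tilde\xi$ be the difference of two independent steps, and let $V=\E[\tilde\xi^2\wedge n]$. For $x\ne0$ put $p_x=\P[\tilde\xi=x](x^2\wedge n)/V$ and $M_x=nV/(2(x^2\wedge n))$. As in Esseen's work on concentration functions \cite{Es68}, Jensen's inequality gives
\[
|\psi(s)|^n\le\exp\Bigl(-\frac n2\E[1-\cos s\tilde\xi]\Bigr)\le\sum_{x\neq0}p_xe^{-M_x(1-\cos sx)}.
\]
The integral of $e^{-M_x(1-\cos sx)}$ over one period is at most $C/(|x|\sqrt{M_x})$. The maxima of $e^{-cns^2}$ over successive periods add up to at most $C(1+|x|/\sqrt n)$. So for $m\ge2n$, by \eqref{eq:psi},
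\[
u_m\le C\int_\R e^{-cns^2}|\psi(s)|^n\,ds\le C\sum_{x\ne0}\frac{p_x}{\sqrt{M_x}}\Bigl(\frac1{|x|}+\frac1{\sqrt n}\Bigr)\le\frac C{\sqrt{nV}}.
\]
By \eqref{eq:block}, $V\le Cj^2$. Since $V\ge q(x_0)\E[(\xi-x_0)^2\wedge n]$ for any fixed $x_0$, the first claim follows.

Call a step \emph{long} if its square exceeds $n$, and let $b=\E[\xi\mid\xi^2\le n]$. We may assume $b\ne0$. By Chebyshev's inequality, the probability that $S_m=0$ and none of the first $m$ steps is long is at most $Cj^2/(mb^2)$. The long steps cut the time interval $[0,4n)$ into stretches, whose expected number is at most $1+4n\P[\xi^2>n]\le Cj^2$. Apply the strong Markov property at the first visit to $0$ in each stretch to get
\[
\sum_{m<4n}u_m\le Cj^2(1+j^3/b^2).
\]
The left-hand side is at least $c\sqrt n/j^2$, by \eqref{eq:local} and \eqref{eq:block}. Hence $b^2\le Cj^7/\sqrt n$ for large $n$, which gives the second claim.
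\end{proof}

We write $O(\rho^\infty)$ for a quantity that is $O(\rho^M)$ for every $M$, uniformly in the other variables present.

\begin{lem}\label{lem:scale}
There is a sequence of positive numbers $\rho\to0$ with the following property. For each $\rho$ there are a number $a$, with $c\rho^2\le a=o(1)$, and a $C^1$ curve $\gamma:[-3,3]\to\C$, with $\gamma(0)=0$ and $\gamma(-y)=\overline{\gamma(y)}$, such that, writing
\[
\Psi(y)=\frac{1-\psi(\rho y)}a\qquad\text{and}\qquad\ep=\Bigl(\log\frac1\rho\Bigr)^{-1/3},
\]
we have
\begin{enumeratei}
\item $|\gamma'(y)-2y|\le\ep$ and $\Psi(y)-\gamma(y)=O(\rho^\infty)$ for $|y|\le3$;
\item $\Re\Psi(y)\ge8$ for $3\le|y|\le\pi/\rho$.
\end{enumeratei}
If $\E\xi^2<\infty$, we can take $\gamma=\Psi$, and then $\Re\gamma''\ge1$ on $[-3,3]$.
\end{lem}

\begin{proof}
Take a large $n$ from Lemma \ref{lem:trunc}. Put $L=\lfloor(\log n)^{1/4}\rfloor$, $x_j=e^{jL}$ and $U(x)=\E[\xi^2;|\xi|\le x]$. Then
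\[
c\le U(x_L)\le U(x_{3L})\le U(\sqrt n)\le CL^8 ,
\]
so there is a $j$ with $L<j<3L$ and $U(x_{j+1})/U(x_{j-1})=1+O(L^{-1}\log L)$. Define
\[
\rho=1/x_j,\qquad a=\tfrac12\rho^2U(x_j),\qquad\gamma(y)=a^{-1}\E[1+i\rho y\xi-e^{i\rho y\xi};\,\xi^2\le n].
\]
Since $L^2\le\log(1/\rho)\le3L^2$, we have $1/n=O(\rho^\infty)$. Lemma \ref{lem:trunc} now gives $\Psi-\gamma=O(\rho^\infty)$ on $[-3,3]$.

Split $\gamma'(y)=a^{-1}\E[i\rho\xi(1-e^{i\rho y\xi});\,\xi^2\le n]$ into three parts. On $|\xi|\le x_{j-1}$ the integrand is $\rho^2\xi^2y(1+O(e^{-L}))$, so this part contributes $2y+O(L^{-1}\log L)$. On $x_{j-1}<|\xi|\le x_{j+1}$ the integrand has modulus at most $3\rho^2\xi^2$, and contributes $O(L^{-1}\log L)$. On the remaining range its modulus is at most $2\rho|\xi|\le2e^{-L}\rho^2\xi^2$, and it contributes $O(e^{-L}L^8)$. As $\ep\ge(3L^2)^{-1/3}$, this proves (i).

For $3\le|y|\le e^{L/2}$,
\[
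\Re\Psi(y)\ge a^{-1}\E[1-\cos\rho y\xi;\,|\xi|\le x_{j-1}]=(1-o(1))y^2\ge8 .
\]
For $e^{L/2}<|y|\le\pi/\rho$, \eqref{eq:psi} gives $\Re\Psi(y)\ge ce^LL^{-8}\ge8$.

If $\E\xi^2<\infty$, then $\E\xi=0$ by Lemma \ref{lem:trunc}. So $\Psi$ is given by the formula for $\gamma$ without truncation, and the same estimate applies to $\Psi'$. Also $\Psi''\to2$ uniformly on $[-3,3]$, since $\psi''$ is continuous.
\end{proof}

From now on $\rho$ is a sufficiently small member of this sequence, and $\gamma=\Psi$ if the variance is finite. For $x\in[1,7]$ there is a unique $y_x\in[0,3]$ with $\Re\gamma(y_x)=x$, and $y_x>1/2$. Put $\beta(x)=\Im\gamma(y_x)$, so that $|\beta|\le3\ep$. For a compact interval $I\subset[1,7]$ let
\[
\Omega_I=\{w\in\C:\ \Re w\in I,\ |\Im w|\le|\beta(\Re w)|\}.
\]
The upper and lower \emph{edges} of $\Omega_I$ together consist of the points $\gamma(\pm y_x)$, $x\in I$. If the variance is finite, these definitions make sense for $I\subset[0,7]$.

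\begin{lem}\label{lem:ext}
Let $g\in\cN$ and $G(s)=\int_0^sg(e^{-ir})\,dr$.
\begin{enumeratei}
\item If $x\in[1,7]$ and $\beta(x)=0$, then $G(\rho y_x)-G(-\rho y_x)=O(\rho^\infty)$.
\item If $\beta$ has no zero in the interior of $I\subset[1,7]$, then there is a function $H$, continuous on $\Omega_I$ and analytic in its interior, with $|H|\le C\log(1/\rho)$ and
\begin{equation}\label{eq:edge}
H(\gamma(y))=G(\rho y)+O(\rho^\infty)\qquad\text{for }y=\pm y_x,\ x\in I.
\end{equation}
\end{enumeratei}
If $\E\xi^2<\infty$, then {\upshape(ii)} holds for $I\subset[0,7]$, with no error term in \eqref{eq:edge}.
\end{lem}

\begin{proof}
Let $m$ be the complex measure $dG(\rho y)$ on $|y|\le\pi/\rho$. Its density and total variation are bounded uniformly in $\rho$. With $\Log$ the principal logarithm, put
\[
E(w)=\int_{|y|>3}\Log(\Psi-w)\,dm-m(\R)\Log(a^{-1}-w).
\]
By Lemma \ref{lem:scale}(ii), $E$ is analytic for $\Re w<8$, and it is $O(\log(1/\rho))$ on $\Omega_I$. For real $w<0$,
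\[
\Log(\Psi(y)-w)=\Log(a^{-1}-w)-\sum_{t\ge1}\frac{\psi(\rho y)^t}{t(1-aw)^t},
\]
so \eqref{eq:N} gives $\int_{-3}^3\Log(\Psi-w)\,dm+E(w)=0$.

Let $\log_\up$ and $\log_\dn$ be the logarithms with arguments in $(-3\pi/2,\pi/2]$ and $[-\pi/2,3\pi/2)$, so that their cuts point up and down, respectively. Consider the set of $w$ with $\Re w<8$ whose closed upward vertical ray misses $\Psi([-3,3])$. It is open and connected, and contains the negative axis. By analytic continuation, on this set
\begin{equation}\label{eq:above}
\int_{-3}^3\log_\up(\Psi-w)\,dm+E(w)=0 .
\end{equation}
Define
\[
F_+^\up(w)=\int_0^3\log_\up(\gamma-w)\,dm,\qquad F_-^\up(w)=\int_{-3}^0\log_\up(\gamma-w)\,dm,
\]
and define $F_\pm^\dn$ in the same way with $\log_\dn$. These four functions are uniformly bounded and continuous on $\Omega_I$. Indeed, at a point $w$ with $\Re w=x$ the integrands are continuous in $w$ for each $y\ne\pm y_x$, and they are bounded in $L^2(dy)$ because $|\Re\gamma(y)-x|\ge c(|y|-y_x)^2$. We claim that
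\begin{equation}\label{eq:twoedges}
\begin{aligned}
F_+^\up+F_-^\up+E&=O(\rho^\infty)&&\text{on the upper edge},\\
F_+^\dn+F_-^\dn+E&=O(\rho^\infty)&&\text{on the lower edge}.
\end{aligned}
\end{equation}
We prove the first line, as the second is analogous. If $\gamma=\Psi$, it holds with no error, by letting $w$ approach the edge from above in \eqref{eq:above}.

In general, choose $0<\delta=O(\rho^\infty)$ with $|\Psi-\gamma|\le\delta$ on $[-3,3]$. Let $w$ be on the upper edge, with $x=\Re w\in[1,7]$, and put $w'=w+4i\delta$. The arcs $\gamma([\frac12,3])$ and $\gamma([-3,-\frac12])$ are graphs with slopes less than one in absolute value. Hence the upward ray from $w'$ has distance at least $2\delta$ from $\gamma([-3,3])$, and at least $\delta$ from $\Psi([-3,3])$. In particular \eqref{eq:above} holds at $w'$. Where $|\Re\gamma(y)-x|\ge\sqrt\delta$, we have
\[
\log_\up(\Psi(y)-w')-\log_\up(\gamma(y)-w)=O(\sqrt\delta).
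\]
The other values of $y$ form two intervals of length $O(\sqrt\delta)$, over which each of the two logarithms has absolute integral $O(\sqrt\delta\log(1/\delta))$. This proves \eqref{eq:twoedges}.

The difference $\log_\dn-\log_\up$ equals $2\pi i$ on the open left half-plane and $0$ elsewhere. So when $\Re w=x$,
\begin{equation}\label{eq:jump}
F_+^\dn-F_+^\up=2\pi i\,G(\rho y_x),\qquad F_-^\up-F_-^\dn=2\pi i\,G(-\rho y_x).
\end{equation}
If $\beta(x)=0$, both lines of \eqref{eq:twoedges} hold at $w=x$, and subtracting them gives (i). For (ii), take
\[
H=\frac{F_+^\dn+F_-^\up+E}{2\pi i}\quad\text{if }\beta>0,\qquad H=-\frac{F_+^\up+F_-^\dn+E}{2\pi i}\quad\text{if }\beta<0 .
\]
For $w$ in the interior of $\Omega_I$, each cut points away from the arc over which we integrate, so $H$ is analytic there. Equations \eqref{eq:twoedges} and \eqref{eq:jump} give \eqref{eq:edge}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
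It suffices to find an analytic local coordinate $\kappa(s)=s+O(s^2)$ in which all the functions $G$ of Lemma \ref{lem:ext} are even. The map $\kappa\mapsto-\kappa$, written in the variable $z=e^{-is}$, is then the required $\sigma$. We may assume $\cN\ne\{0\}$.

Suppose that $\beta$ has a zero in $[1,7]$ for infinitely many $\rho$. By Lemma \ref{lem:ext}(i), the analytic function $G(s)-G(-s)$ is smaller than every power of $s$ along a sequence tending to $0$. It therefore vanishes, and we take $\kappa(s)=s$. So assume from now on that $\beta$ has no zero in $[1,7]$ for small $\rho$.

Call a family of functions $H=H_\rho$ on $\Omega_I$ \emph{tame} if they are continuous, analytic in the interior, and bounded by $\rho^{-C}$ for a fixed $C$. We use the following Phragm\'en--Lindel\"of principle.
\begin{quote}
If a tame family tends to $0$ uniformly on the edges of $\Omega_I$, then it tends to $0$ uniformly on $\Omega_{I'}$, for each compact interval $I'$ in the interior of $I$.
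\end{quote}
To prove it, fix $\tau\in(0,1)$ and let $b$ be the distance from $I'$ to the ends of $I$. For small $\rho$, the subharmonic function $\log|H/\tau|$ is at most $0$ on the edges, and at most $M=C\log(1/\rho)+\log(1/\tau)$ everywhere. For $x\in I'$, the maximum principle on $\Omega_{[x-b,x+b]}$ gives
\[
\log|H(w)/\tau|\le M\,\frac{\Re\cosh((w-x)/(3\ep))}{\cos(1)\cosh(b/(3\ep))}.
\]
When $\Re w=x$ the right-hand side is at most $4Me^{-b/(3\ep)}$, which tends to $0$ by the definition of $\ep$. The principle follows.

Let $\cG$ be the set of analytic germs $G$ at $s=0$ such that, for every compact interval $I\subset(1,7)$, some tame family satisfies \eqref{eq:edge}. This is an algebra containing the constants and the functions $G$ of Lemma \ref{lem:ext}. Let $G=s^\nu+O(s^{\nu+1})$ belong to $\cG$, with associated family $H$, and put
\[
B(w)=H(w)/(\rho\sqrt w\,)^\nu .
\]
Then $B$ is tame, and $B(\gamma(\pm y_x))=(\pm1)^\nu+o(1)$. By the principle, $B^2\to1$ uniformly on $\Omega_{I'}$. This set is connected, so $B$ is close to the same square root of $1$ throughout. Therefore
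\begin{equation}\label{eq:even}
\nu\text{ is even, and }H(w)=(1+o(1))\,\rho^\nu w^{\nu/2}\text{ uniformly on }\Omega_{I'} .
\end{equation}

Fix one such $G$ with $\nu=2k>0$, and define $\kappa=s+O(s^2)$ by $\kappa^{2k}=G$. The family $\rho^2wB^{1/k}$, with the principal root, is tame on $\Omega_{I'}$. On the edges its ratio to $\kappa(\rho y)^2$ tends to $1$, and the $k$th power of that ratio is $1+O(\rho^\infty)$. So the ratio is itself $1+O(\rho^\infty)$, and $\kappa^2\in\cG$.

Now expand any element of $\cG$ in powers of $\kappa$. If an odd power occurred, subtracting the terms that precede the first one would leave an element of $\cG$ vanishing to odd order. This contradicts \eqref{eq:even}.
\end{proof}

\begin{lem}\label{lem:N}
\begin{enumeratei}
\item Every nonzero $g\in\cN$ vanishes to odd order at $z=1$. In particular, $g$ is not even.
\item If $\cN$ contains a nonzero odd element, then all its elements are odd.
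\item If $\dim\cN\ge2$, there is a Laurent polynomial $W$ such that $\cN$ lies in the span of $z(W^n)'$, $n\ge1$. In particular, $g_0=0$ for all $g\in\cN$.
\item For each $\ell\ge1$ there is $(\lambda,\mu)\ne(0,0)$ such that $\lambda g_\ell+\mu g_{-\ell}=0$ for all $g\in\cN$ whose exponents lie in $[-\ell,\ell]$.
\end{enumeratei}
\end{lem}

\begin{proof}
If the leading term of $g\,dz/z$ at $1$ is a multiple of $(z-1)^m\,dz$, invariance under $\sigma$ forces $(-1)^{m+1}=1$. This proves (i).

Note that $g$ is odd exactly when $g\,dz/z$ is invariant under $z\mapsto1/z$. If $g\in\cN$ is odd and nonzero, then $z\mapsto1/\sigma(z)$ preserves the local primitive of $g\,dz/z$ that vanishes at $1$. In a suitable coordinate this primitive is a pure power, so the map is a rotation in that coordinate. Its derivative at the fixed point is $1$, so it is the identity. Hence $\sigma(z)=1/z$, which gives (ii).

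If $\dim\cN\ge2$, some nonzero $g^*\in\cN$ has no constant term. Then $g^*dz/z=dG^*$ for a nonconstant Laurent polynomial $G^*$, which is invariant under $\sigma$. By L\"uroth's theorem, the field of rational functions invariant under $\sigma$ is $\C(W)$ for a nonconstant rational function $W$. For $g\in\cN$ the quotient $g/g^*$ lies in this field, so
\[
g\,dz/z=(g/g^*)\,dG^*=F(W)\,dW
\]
with $F$ rational. Every preimage under $W$ of a pole of the differential $F(w)\,dw$ on the Riemann sphere is a pole of $g\,dz/z$. Hence the poles of $F(w)\,dw$ belong to $\Sigma=\{w:W^{-1}(w)\subset\{0,\infty\}\}$. This set is nonempty, since a nonzero rational differential has a pole. If it had two points, $W$ would be a M\"obius function of a power of $z$. It would then be injective near $1$, contrary to $W\circ\sigma=W$. So after a M\"obius change we have $\Sigma=\{\infty\}$. Then $W$ is a Laurent polynomial and every $F$ is a polynomial, proving (iii).

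Part (iv) is clear if $\dim\cN\le1$. Otherwise let $p$ be the largest absolute value of an exponent of $W$. The corresponding number for $z(W^n)'$ is $np$. So the elements in question are combinations of the $z(W^n)'$ with $np\le\ell$, and at most one of these involves $z^{\ell}$ or $z^{-\ell}$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:shift}.

\begin{lem}\label{lem:real}
Suppose that $\E\xi^2<\infty$ and that, for some $j\ne0$, we have $P^t(0,j)=P^t(0,-j)$ for all $t\ge1$. Then $\psi$ is real in a neighborhood of $0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:ext} to the multiple of $z^j-z^{-j}$ for which $G(s)=2(1-\cos js)/j^2$. This function is nonnegative, and strictly increasing on $[0,3\rho]$. There is no interval $I\subset[0,7]$ such that $\beta$ vanishes at both ends and nowhere inside. For on such an interval $H$ would be real on the whole boundary of $\Omega_I$, hence constant, contrary to \eqref{eq:edge}. Since $\beta(0)=0$, any zero $x>0$ of $\beta$ forces $\beta=0$ on $[0,x]$, and we are done.

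It remains to exclude the possibility that $\beta$ has no zero in $(0,7]$ for all small $\rho$. In that case $H$ is defined on $\Omega_{[0,7]}$. By \eqref{eq:even}, for small $\rho$ we have $\Re H\ge\rho^2$ on the segment $\Re w=4$. So $H$ maps the boundary of $\Omega_{[0,4]}$ into
\[
Y=[0,\infty)\cup\{\zeta:\Re\zeta\ge\rho^2\}.
\]
By the open mapping theorem, $H(\Omega_{[0,4]})\setminus Y$ is open. It is also bounded and relatively closed in the connected unbounded set $\C\setminus Y$, so it is empty. But $H(0)=0$, so $H$ is real at all points of $\Omega_{[0,4]}$ near $0$. This makes $H$ constant, a contradiction.
\end{proof}

We turn to the strong law. The weighted block averages below come from \cite{HK97,LPP01,LP04}. Restarting the weights in each block lets us do without a local limit theorem.

\begin{proof}[Proof of Proposition \ref{prop:sl}]
Let $T=t_1+\dots+t_k$ and
\[
Z_n=\phi_0(X_n)\phi_1(X_{n+t_1})\cdots\phi_k(X_{n+T}),\qquad F(x)=\E[Z_0\mid S_0=x].
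\]
Then $|Z_n|\le1$, and $F$ vanishes off $A$. It suffices to recover $p=\sum_{x\in x_0+d\Z}F(x)$ for each $x_0\in\{0,\dots,d-1\}$. Constants in this proof may depend on $\eta$, but the estimator will not.

Put $v_n=P^n(0,x_0)$ and $B(N)=\sum_{n=1}^Nv_n^2$. By irreducibility, for any $x,y$ there are $j$ and $c$ with $v_{n+j}\ge cP^n(x,y)$ for all $n$. Thus $B(N)\to\infty$, and
\begin{equation}\label{eq:compare}
\sum_{n\le N}P^n(x,y)^2\le C(B(N)+1)\qquad\text{for }x,y\in A\cup\{0\}.
\end{equation}
Let $r_1=0$. Given $r_i$, choose $N_i$ so that $B_i=B(N_i)$ satisfies $B_i\ge r_i+1$ and $\P[1+|S_{r_i}|>B_i/i]\le i^{-2}$. Let $r_{i+1}$ be a multiple of $d$ exceeding $r_i+N_i+T$. Define
\[
L_i=\frac1{B_i}\sum_{n=1}^{N_i}v_nZ_{r_i+n},
\]
and let $\cF_i$ be generated by the walk and the observations up to time $r_i$.

We have $\E[Z_{r_i+n}\mid\cF_i]=\sum_xP^n(0,x-S_{r_i})F(x)$ and $S_{r_i}\in d\Z$. If $v_n\ne0$, only $x\in x_0+d\Z$ contribute, and by \eqref{eq:local} the sum is $v_np+O((1+|S_{r_i}|)/n)$. Since $\sum v_n/n<\infty$, the Borel--Cantelli lemma gives
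\[
\E[L_i\mid\cF_i]=p+O\bigl((1+|S_{r_i}|)/B_i\bigr)\longrightarrow p\qquad\text{a.s.}
\]

Next expand $B_i^2\,\E L_i^2$ as a double sum over $m$ and $n$. The terms with $|n-m|\le T$ contribute at most $(2T+1)B_i$. For $n>m+T$, conditioning on the path gives
\[
|\E Z_{r_i+m}Z_{r_i+n}|\le\sum_{x,y,y'\in A}P^{r_i+m}(0,x)P^{n-m-T}(y,y').
\]
Apply the Cauchy--Schwarz inequality in $n$ and then in $m$, using \eqref{eq:compare} and $B(r_i+N_i)+1\le2B_i$. These terms contribute at most $CB_i^2$, so $\sup_i\E L_i^2<\infty$. The variables $L_i-\E[L_i\mid\cF_i]$ are therefore martingale differences bounded in $L^2$, and their averages tend to $0$ almost surely. Hence $M^{-1}\sum_{i\le M}L_i\to p$ almost surely.
\end{proof}

\section{Proofs of Theorems \ref{thm:coins}, \ref{thm:main} and \ref{thm:shift}}\label{sec:proof}

By Proposition \ref{prop:sl} the observer knows the correlations, so we must decide when two sceneries share them. As in \cite{LP04}, we use jumps as long as the diameter of the support to pin a bracket to the two extreme sites. Lemma \ref{lem:N}(iv) shows that this is possible without symmetry.

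\begin{prop}\label{prop:class}
Suppose that $\sum u_n^2=\infty$. Two finite sceneries $\eta,\eta'$ have the same correlations if and only if either $\eta'$ is a shift of $\eta$, or $\eta$ is ambiguous and $\eta'$ is a shift of $\check\eta$.
\end{prop}

\begin{proof}
Suppose first that the correlations agree and that $\eta'$ is not a shift of $\eta$. Correlations are unchanged by shifts, and ambiguity is unchanged by shifts and reflections. So, exchanging the sceneries if necessary, we may assume that both supports lie in $[0,\ell]$ and that the support $A$ of $\eta$ contains $0$ and $\ell$.

Each $\phi$ in the span of $\Phi$ gives a \emph{pair} $(h,h')$, namely the functions $\overline\phi$ for $\eta$ and for $\eta'$. The pairs form a real vector space. Fix a pair $(f,f')$ such that $f$ vanishes nowhere on $A$; this only requires avoiding finitely many proper subspaces. Since $[h]=[h']$ for all pairs and $\eta\ne\eta'$, we have $\ell\ge1$. Write
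\[
\hat h(z)=\sum_xh(x)z^x,\qquad Jh(x)=h(\ell-x),
\]
and let $\delta_j$ be the indicator function of $\{j\}$.

Call a kernel $k$ \emph{admissible} if $\sum_xk(x)g_x=0$ for all $g\in\cN$ with exponents in $[-\ell,\ell]$. By finite-dimensional duality, $k$ then agrees on $[-\ell,\ell]$ with a linear combination of the kernels $P^t(0,\cdot)$, $t\ge1$. Multilinearity gives two rules.
\begin{enumerate}[({R}1)]
\item A bracket with admissible kernels is unchanged when each function $h$ in it is replaced by its partner $h'$.
\item If one kernel is $z^\bullet:x\mapsto z^x$ and the others are admissible, then the difference between the unprimed and primed brackets, as a function of $z$, belongs to $\cN$.
\end{enumerate}

\medskip\noindent\emph{Step 1: $\eta'$ is the reflection of $\eta$.}
The bracket $[h,z^\bullet,h]=\hat h(z)\hat h(1/z)$ is even. By (R2) and Lemma \ref{lem:N}(i),
\begin{equation}\label{eq:auto}
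\hat h\,\widehat{Jh}=\widehat{h'}\,\widehat{Jh'}\qquad\text{for every pair.}
\end{equation}
Comparing constant terms, $f'(0)f'(\ell)=f(0)f(\ell)\ne0$.

By Lemma \ref{lem:N}(i),(ii), one of the following holds.
\begin{quote}
Case I: every element of $\cN$ is odd.\\
Case II: $\cN\ne\{0\}$, and no nonzero element of $\cN$ is even or odd.
\end{quote}
Choose a nonzero admissible kernel $K=\lambda\delta_\ell+\mu\delta_{-\ell}$, by Lemma \ref{lem:N}(iv). In Case I we can and do take $\lambda=\mu=1$. A jump of length $\ell$ must join $0$ and $\ell$, so
\begin{align*}
[f,K,f,z^\bullet,h]&=f(0)f(\ell)(\mu+\lambda z^{-\ell})\,\hat h(z),\\
[h,z^\bullet,f,K,f]&=f(0)f(\ell)(\mu+\lambda z^{-\ell})\,\widehat{Jh}(z).
\end{align*}
Put $D=h-h'$ and $D_\pm=D\pm JD$. By (R2),
\begin{equation}\label{eq:D}
(\mu+\lambda z^{-\ell})\hat D\in\cN,\qquad(\mu z^{\ell/2}+\lambda z^{-\ell/2})\cdot z^{-\ell/2}\hat D_\pm\in\cN .
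\end{equation}
Near $z=1$, the factor $z^{-\ell/2}\hat D_+$ is even and $z^{-\ell/2}\hat D_-$ is odd. If $\lambda=\pm\mu$ in Case II, both products are even or odd, so $D_+=D_-=0$ for every pair, contrary to $\eta\neq\eta'$. Thus $\lambda^2\ne\mu^2$ in Case II, and $\lambda+\mu\ne0$ in both cases. If $D_+$ were nonzero, its product in \eqref{eq:D} would then vanish to even order at $1$. So
\begin{equation}\label{eq:anti}
JD=-D .
\end{equation}
With $M=h+h'$, equation \eqref{eq:auto} becomes
\[
0=\hat M\,\widehat{JD}+\hat D\,\widehat{JM}=\hat D\,(\widehat{JM}-\hat M).
\]
Hence either $h'=h$, or $JM=M$, which with \eqref{eq:anti} gives $h'=Jh$. A vector space is not the union of two proper subspaces, and $\eta\ne\eta'$. So $h'=Jh$ for every pair, that is, $\eta'(x)=\eta(\ell-x)$.

\medskip\noindent\emph{Step 2: in Case I, condition {\upshape(a)} of Definition \ref{def:amb} holds.}
The even kernels $e_j=\one_{\{j,-j\}}$, $j\ge0$, are admissible. Let $R$ be the smallest vector space that contains the first member $h$ of every pair and is closed under all the maps $v\mapsto h\cdot(e_j*v)$. It is spanned by the functions obtained from brackets with kernels $e_j$ by leaving the variable at one end unsummed. Priming such a bracket replaces the function $v$ by $Jv$. Joining two of them by the kernel $z^\bullet$ and applying (R2), we get
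\begin{equation}\label{eq:vw}
\hat v(1/z)\hat w(z)-\hat v(z)\hat w(1/z)\in\cN\qquad\text{for all }v,w\in R.
\end{equation}

Since $f\cdot(e_\ell*f)=f(0)f(\ell)(\delta_0+\delta_\ell)$, we have $\delta_0+\delta_\ell\in R$. Choose $h$ and $j\in[0,\ell]$ with $h(j)\ne h(\ell-j)$. Then $R$ contains
\[
v=h\cdot(e_j*(\delta_0+\delta_\ell))=h(j)\delta_j+h(\ell-j)\delta_{\ell-j}
\]
and
\[
f\cdot\bigl(e_\ell*(f\cdot(e_j*v))\bigr)=f(0)f(\ell)\bigl(h(\ell-j)\delta_0+h(j)\delta_\ell\bigr).
\]
Therefore $\delta_0\in R$, and so $f(x)\delta_x=f\cdot(e_x*\delta_0)\in R$ for all $x\in A$. Taking $v=\delta_x$ and $w=\delta_y$ in \eqref{eq:vw} gives $z^{y-x}-z^{x-y}\in\cN$ for $x,y\in A$, which is (a).

\medskip\noindent\emph{Step 3: in Case II, condition {\upshape(b)} holds.}
By \eqref{eq:anti}, for each pair the element $g=(\mu+\lambda z^{-\ell})\hat D$ of $\cN$ has coefficients
\begin{equation}\label{eq:coef}
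g_0=(\mu-\lambda)D(0),\qquad g_j=\mu D(j),\quad g_{-j}=-\lambda D(j)\quad(1\le j\le\ell),
\end{equation}
and $g\neq0$ for some pair. We claim that $K_j=\lambda\delta_j+\mu\delta_{-j}$ is admissible for $1\le j\le\ell$.

If $\dim\cN=1$, this follows from \eqref{eq:coef}. Suppose that $\dim\cN\ge2$ and $\mu=0$. Then a nonzero element of $\cN$ has no positive exponents. So the Laurent polynomial $W$ of Lemma \ref{lem:N}(iii) has none, no element of $\cN$ has any, and the claim holds. The case $\lambda=0$ is the same. Finally, $\dim\cN\ge2$ with $\lambda\mu\ne0$ is impossible. Indeed, $g_0=0$ would give $D(0)=0$ for every pair, so that $f$ and $f'$ take one common value at $0$ and $\ell$. Then
\[
[f,K,f,K,f,z^\bullet,h]=\lambda\mu f(0)^3(1+z^{-\ell})\hat h(z),
\]
and (R2) gives $(1+z^{-\ell})\hat D\in\cN$. This polynomial is odd by \eqref{eq:anti}, and nonzero for some pair, contrary to Case II. The claim is proved.

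For $0<j<\ell$, apply (R1) to $[f,K_j,h,K_{\ell-j},f]$. The terms in which the two jumps have the same direction add up to
\[
f(0)f(\ell)\bigl(\lambda^2h(j)+\mu^2h(\ell-j)\bigr).
\]
The other two terms both have the coefficient $\lambda\mu$, and priming exchanges them. Hence $(\lambda^2-\mu^2)D(j)=0$, so every $D$ is a multiple of $\delta_0-\delta_\ell$. For a pair with $D\neq0$ we get $g_0\ne0$. By Lemma \ref{lem:N}(iii), $\cN$ is one-dimensional, spanned by
\[
(\mu+\lambda z^{-\ell})(1-z^\ell)=\mu(1-z^\ell)-\lambda(1-z^{-\ell}).
\]
This gives the linear dependence in (b) for the sites $0$ and $\ell$. It also shows that $\delta_{\pm j}$ is admissible for $0<j<\ell$. If such a $j$ belonged to $A$, we could apply (R1) to
\[
[h,\delta_j,f,\delta_{\ell-j},f,\delta_{j-\ell},f,\delta_{-j},f]=h(0)f(j)^2f(0)f(\ell).
\]
As $f'(j)=f(j)\neq0$, this would give $D(0)=0$ for every pair, a contradiction. So $A=\{0,\ell\}$. Lastly, (R1) for $[f,K,h]$ reads $(\lambda-\mu)(f(0)h(\ell)-f(\ell)h(0))=0$. Thus $f(0)(\eta(\ell)-\alpha)=f(\ell)(\eta(0)-\alpha)$, and (b) holds.

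\medskip\noindent\emph{Step 4: the converse.}
Reflecting the scenery has the same effect on \eqref{eq:corr} as replacing each $P^t(x,y)$ by $P^t(y,x)$. So under (a), $\eta$ and $\check\eta$ have the same correlations.

Under (b), let $A=\{0,\ell\}$. All the functions $\overline\phi$ are multiples of one function $f$. There is a fixed kernel $K=\lambda\delta_\ell+\mu\delta_{-\ell}$ such that, on $\{0,\pm\ell\}$, each $P^t(0,\cdot)$ is a linear combination of $K$ and the constant kernel $1$. A bracket factors at each constant kernel, so it suffices to consider $[f,K,f,\dots,K,f]$. With $2n$ or $2n+1$ copies of $K$, respectively, this equals
\[
(\lambda\mu f(0)f(\ell))^n\,(f(0)+f(\ell))\qquad\text{or}\qquad(\lambda\mu f(0)f(\ell))^n\,(\lambda+\mu)f(0)f(\ell).
\]
Both expressions are symmetric in $f(0)$ and $f(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The finite sceneries form a standard Borel space. The map sending a scenery to its countable list of correlations is Borel, and it has countable fibers by Proposition \ref{prop:class}. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec95}, such a map has a Borel image and a Borel right inverse on that image. Let $\Theta$ be this inverse, extended by a constant off the image, applied to the functions of $X$ given by Proposition \ref{prop:sl}. Almost surely $\Theta(X)$ has the same correlations as $\eta$, and Proposition \ref{prop:class} gives both assertions about $\Theta$.

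Now let $\eta$ be ambiguous. We may assume $A\ne\emptyset$. Choose $\phi\in\Phi$ with $f=\overline\phi\ne0$, and define the finite signed measure
\[
\nu=\sum_xf(x)\,\P\bigl[\{X_n\}_{n\ge1}\in\cdot\mid S_0=x\bigr].
\]
Define $\check\nu$ in the same way from $\check\eta$ and $\phi$. The integral against $\nu$ of a product of functions from $\Phi$ of distinct coordinates is a correlation. These products, including the empty one, determine a finite signed measure. Hence $\nu=\check\nu$. Also $\nu\ne0$, because $\hat f(z)\hat f(1/z)\notin\cN$ by Lemma \ref{lem:N}(i), so that $[f,P^t(0,\cdot),f]\ne0$ for some $t$.

From any starting point, the law of $\{X_n\}_{n\ge1}$ is a mixture of the laws of $X$ under shifts of the scenery. A set distinguishing $\eta$ from $\check\eta$ would thus carry $\nu$, while its complement would carry $\check\nu$. This is impossible.

(ii) We recall the second moment argument of \cite{HK97}. Choose $\phi\in\Phi$ with $\int\phi^2d\alpha>0$. Let $\eta(0)=(1+\theta\phi)\alpha$, with $0<\theta<1$, and let $\eta(x)=\alpha$ for $x\ne0$. The likelihood ratio of $(X_0,\dots,X_n)$ with respect to i.i.d.\ samples from $\alpha$ has second moment at most $\E(1+\theta^2)^N$, where $N$ counts the times at which two independent copies of $S$ are both at $0$. The variable $N$ is geometric with finite mean $\sum_{n\geq0}u_n^2$, so the bound is finite for small $\theta$. The law of $X$ is then absolutely continuous with respect to its law under the scenery with empty support. No map can be almost surely correct for both sceneries.
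\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coins}]
Apply Theorem \ref{thm:main} with $\alpha$ uniform on $\{-1,1\}$. The scenery used to prove part (ii) then consists of coins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Theorem \ref{thm:main}(i) applies to all these walks. If $|A|\le1$ then $\check\eta$ is a shift of $\eta$, so in (i) and (ii) we may assume $|A|\ge2$.

We start with (ii), using a theorem of Beurling \cite[Chapter VII.B]{Koo88}: a finite complex measure $m$ on $\R$ is zero if its Fourier transform vanishes on a set of positive Lebesgue measure and
\[
\int_0^\infty\frac{\log|m|([x,\infty))}{1+x^2}\,dx=-\infty .
\]
If (a) holds, then $\psi$ is real near $0$ by Lemma \ref{lem:real}. By \eqref{eq:tail}, Beurling's theorem applies to the measure with masses $q(x)-q(-x)$. So the walk is symmetric, contrary to assumption. Thus (a) fails. Condition (b) requires $|A|=2$, and (ii) follows.

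For (i), bounded steps satisfy \eqref{eq:tail}, so (a) fails again. If (b) holds for two sites at distance $\ell$, then $\mu(1-z^\ell)-\lambda(1-z^{-\ell})\in\cN$ for some $(\lambda,\mu)\ne(0,0)$. By \eqref{eq:bounded} and Lemma \ref{lem:N}(iii), its constant term $\mu-\lambda$ vanishes. But then (a) holds, a contradiction.

For (iii), we have $P^t(0,x)=e^{-t}t^{t+x}/(t+x)!$ for $x\ge-t$. So for $t\ge1$,
\[
P^t(0,-1)=u_t,\qquad P^t(-1,0)=u_t\Bigl(1-\frac1{t+1}\Bigr).
\]
For $t_1,\dots,t_k\ge1$ it follows that
\[
\E\prod_{i=1}^kX_{t_1+\dots+t_i}=\prod_{i=1}^ku_{t_i}\sum_{x\in\{-1,0\}^k}\ \prod_{i=1}^k\theta(x_i)\prod_{i=2}^k\Bigl(1-\frac{\one\{x_{i-1}=-1,\,x_i=0\}}{t_i+1}\Bigr).
\]
Expand the last product. A term containing two consecutive indicators vanishes. Any other term with $j$ indicators sums over $x$ to a constant times
\[
\bigl(\theta(-1)\theta(0)\bigr)^j\bigl(\theta(-1)+\theta(0)\bigr)^{k-2j}.
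\]
So these moments, which determine the law of $\{X_n\}_{n\ge1}$, are symmetric in the two biases.

For (iv) we use the classical construction of rapidly decreasing functions with compactly supported Fourier transform \cite{In34}. We may assume that $\omega$ is unbounded. For $k\ge1$ let $n_k=\min\{n\ge1:\omega(n)\ge k\}$. Then
\[
\sum_k\frac1{n_k}\le\sum_k\sum_{n\ge n_k}n^{-2}\le\sum_nn^{-2}\omega(n)<\infty .
\]
Choose $k_0$ with $\sum_{k\ge k_0}e/n_k<1/8$. With $\sinc x=(\sin x)/x$, define for $x\in\Z$
\[
r(x)=c\,\sinc^4(x/8)\prod_{k\ge k_0}\sinc^2(ex/n_k),\qquad h(x)=r(x)\sin\frac{\pi x}2,\qquad q=r+h,
\]
where $c$ makes $\sum r(x)=1$. Each factor with $k\le\omega(|x|)$ is at most $e^{-2}$, so $0\le q(x)\le2r(x)\le Cx^{-4}e^{-\omega(|x|)}$ for $x\ne0$.

The function $r/c$ is the characteristic function of a sum of independent uniform variables, and this sum is bounded by $3/4$. Hence on $[-\pi,\pi]$ the Fourier series of $r$ is supported in $[-3/4,3/4]$. That of $h$ is supported within distance $3/4$ of $\pm\pi/2$. These sets are disjoint, so $r*h=0$, and the Fourier series of $q$ and $r$ agree near $0$. Thus $q$ is a probability mass function with mean zero, finite variance and the required tail. It is irreducible and aperiodic because $q(-2),q(0),q(1)>0$, and asymmetric because $q(-1)=0$.

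Finally, $q^{*t}=r^{*t}+h^{*t}$ for $t\ge1$. The function $h$ is antisymmetric and supported on the odd integers. So $h^{*t}$ is symmetric for even $t$, and vanishes on $2\Z$ for odd $t$. Therefore $P^t(0,x)=P^t(0,-x)$ for all even $x$, and every finite scenery supported in $2\Z$ satisfies (a).
\end{proof}

\section{Unsolved Problems}\label{sec:open}

\begin{enumerate}
\item Which infinite sceneries can be recovered? Rapid decay of the biases is not enough, even for symmetric walks. In the notation of the last proof, take steps with law $r$ and biases $\theta=h$. Since $r*h=0$, the tosses $X_1,X_2,\dots$ are independent and fair. We do not know whether Theorem \ref{thm:coins} extends to exponentially decaying biases.

\item If $\alpha$ is a point mass, Theorem \ref{thm:main}(ii) does not apply. Can every finite scenery then be recovered up to shift and reflection along every irreducible recurrent walk? Our proof of Proposition \ref{prop:inv} uses $\sum u_n^2=\infty$, through Lemma \ref{lem:trunc}.

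\item The third problem of \cite{LP04} asks for recovery up to an automorphism, for null-recurrent Markov chains with $\sum u_n^2=\infty$. In that form the answer is negative. For the walk of Theorem \ref{thm:shift}(iii), the value $q(1)$ is taken only at $1$, so the only automorphisms are shifts. For which chains other than random walks on $\Z$ is there a classification like Proposition \ref{prop:class}?
\end{enumerate}

\end{document}
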